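\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hLam}{\widehat{\Lambda}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\tr}{{}^t\!}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[$\lambda$-synchronization and flow equivalence]
{A short proof of the flow invariance of $\lambda$-synchronization and its K-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumoto proved that flow equivalence of subshifts preserves $\lambda$-synchronization, the $\lambda$-synchronizing K-groups and the $\lambda$-synchronizing Bowen-Franks groups. We give a short proof that quotes only the Parry-Sullivan theorem. The groups are computed from functions on the one-sided shift space, taken modulo nowhere dense sets. Conjugacy and symbol expansion are reduced to a single move, and one factorization of a $2\times2$ matrix shows that this move preserves all four groups.
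\end{abstract}
\maketitle

Keywords: $\lambda$-synchronization, flow equivalence, transfer operator, K-groups, Bowen-Franks groups.

Mathematics Subject Classification 2020: Primary 37B10; Secondary 46L80.

\section{Introduction}

In \cite{KM}, Krieger and Matsumoto defined $\lambda$-synchronization, a time reversed form of Krieger's property (D) \cite{Kr1}. They attached to each $\lambda$-synchronizing subshift $\Lambda$ a $\lambda$-graph system that plays the role of the left Fischer cover. They showed that its K-groups $K_i^\lambda(\Lambda)$ and Bowen-Franks groups $BF^i_\lambda(\Lambda)$, $i=0,1$, are conjugacy invariants. Matsumoto then proved that the property and the four groups are invariant under flow equivalence \cite[Theorems 4.4 and 5.16]{Ma}.

The proof in \cite{Ma} follows synchronizing words through a symbol expansion and builds homeomorphisms between several projective limits of their equivalence classes. For the conjugacy invariance of the groups it relies on \cite{KM}, and hence on strong shift equivalence of symbolic matrix systems \cite{Ma99}. For the Bowen-Franks groups it uses a universal coefficient theorem. A second proof \cite{MaC} derives the invariance of the groups from a stronger result, a stable isomorphism of $C^*$-algebras.

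In this paper we will prove both theorems from the definitions and the Parry-Sullivan theorem \cite{PS}. There are three simplifications. First, we express the property and the groups through the topology of the one-sided shift space. After that, synchronizing words no longer appear, and a single homeomorphism carries all the information from one subshift to another. Second, we use one move, called contraction, for both conjugacy and expansion. Third, a contraction splits off a direct summand that can be eliminated without being computed. The elimination is a matrix factorization, so it passes to the dual groups, and no universal coefficient theorem is needed.

Several ingredients have earlier sources. Lemma \ref{thick}(i) is a topological form of \cite[Lemma 2.1]{KM}. Residual sets were used to study property (D) in \cite{Kr2}, and Brix, Hume and Li \cite{BHL} construct generalized Fischer covers from transfer operators by disregarding a meagre set. Our function model is in the same spirit. Its operator appears, on a projective limit space, in \cite[Proposition 5.11]{Ma}. The decomposition of conjugacies in Lemma \ref{generate} is Nasu's theorem \cite{Na}, which goes back to Williams \cite{Wi}; we include a proof. The elimination in Lemma \ref{schur} is the one of Bowen and Franks \cite{BF}, also used in \cite{Ma01} and \cite[Lemma 5.15]{Ma}.

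All subshifts below are nonempty and two-sided, and $l$ denotes a nonnegative integer. We identify two subshifts if they differ only in the names of the symbols that occur in them.

\section{$\lambda$-synchronizing subshifts and follower sets}

Let $\Lambda$ be a subshift over a finite alphabet $\Sigma$, with shift map $\sigma$. Write $B_l(\Lambda)$ for its admissible words of length $l$, and put
$X=\{(x_i)_{i\ge1}\mid (x_i)_{i\in\Z}\in\Lambda\}$.
For an admissible word $\mu$, let $U_\mu\subset X$ be the cylinder of sequences that begin with $\mu$, and let
\[
F(\mu)=\{x\in X\mid \mu x\in X\}
\]
be the follower set of $\mu$. For such $\mu$ and for $x\in X$, put
\[
\Gamma_l^-(\mu)=\{w\in B_l(\Lambda)\mid w\mu\text{ is admissible}\},\qquad
\Gamma_l^-(x)=\{w\in B_l(\Lambda)\mid wx\in X\}.
\]
If $z$ is an admissible word or a point of $X$, then $\Gamma_l^-(z)$ is the set of suffixes of length $l$ of the words in $\Gamma_{l+1}^-(z)$. If the word $\eta$ can precede $z$, then
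\begin{equation}\label{past}
\Gamma_l^-(\eta z)=\{w\mid w\eta\in\Gamma^-_{l+|\eta|}(z)\}.
\end{equation}

An admissible word $\mu$ is \emph{$l$-synchronizing} if $\Gamma_l^-(\mu\omega)=\Gamma_l^-(\mu)$ whenever $\mu\omega$ is admissible. Let $S_l(\Lambda)$ be the set of these words. The two preceding observations give $S_{l+1}(\Lambda)\subset S_l(\Lambda)$ and
\begin{equation}\label{prefix}
\nu\in S_{l+|\eta|}(\Lambda),\ \ \eta\nu\text{ admissible}
\quad\Longrightarrow\quad \eta\nu\in S_l(\Lambda).
\end{equation}
As in \cite{Ma}, $\Lambda$ is \emph{$\lambda$-synchronizing} if it is irreducible and, whenever $\eta\in B_l(\Lambda)$ and $k\ge l$, some $\nu\in S_k(\Lambda)$ satisfies $\eta\nu\in S_{k-l}(\Lambda)$. By \eqref{prefix}, the last condition just says that $\eta\nu$ is admissible.

\begin{lem}\label{dense}
Let $\Lambda$ be any subshift.
\begin{enumerate}
\item[(i)] If $\mu\in S_l(\Lambda)$, then $\Gamma_l^-(x)=\Gamma_l^-(\mu)$ for all $x\in U_\mu$.
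\item[(ii)] The open set $\bigcup_{\mu\in S_l(\Lambda)}U_\mu$ is dense in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Since $X$ is closed, $\Gamma_l^-(x)$ is the intersection of the sets $\Gamma_l^-(x_1\cdots x_n)$ with $n\ge|\mu|$. Each of these equals $\Gamma_l^-(\mu)$.

(ii) Extending a word to the right can only shrink the finite set $\Gamma_l^-$. Given an admissible $\eta$, choose an admissible $\mu=\eta\omega$ for which $\Gamma_l^-(\mu)$ has the fewest elements. Then $\mu\in S_l(\Lambda)$ and $U_\mu\subset U_\eta$.
\end{proof}

\noindent
{\bf Definition.}
An admissible word $\mu$ is \emph{thick} if $F(\mu)$ has nonempty interior in $X$.

\begin{lem}\label{thick}
Let $\Lambda$ be any subshift.
\begin{enumerate}
\item[(i)] $\Lambda$ is $\lambda$-synchronizing if and only if it is irreducible and all its admissible words are thick.
\item[(ii)] Every subword of a thick word is thick.
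\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\eta\in B_l(\Lambda)$. If $\eta\nu$ is admissible for some $\nu\in S_l(\Lambda)$, then $U_\nu\subset F(\eta)$ by Lemma \ref{dense}(i), so $\eta$ is thick. Conversely, let $\eta$ be thick and $k\ge l$. By Lemma \ref{dense}(ii), $F(\eta)$ meets $U_\nu$ for some $\nu\in S_k(\Lambda)$, so $\eta\nu$ is admissible.

(ii) If $W\subset F(uwv)$ is nonempty and open, then $vW=U_v\cap\sigma^{-|v|}(W)$ is a nonempty open subset of $F(w)$.
\end{proof}

\section{Contractions and flow equivalence}

Two subshifts are \emph{flow equivalent} if some homeomorphism between their suspensions maps flow lines onto flow lines and preserves their direction. An \emph{expansion} of a subshift replaces every occurrence of a fixed symbol $a$ by $a'a$, where $a'$ is a new symbol. The following classical theorem is the only result that we quote.

\begin{lem}[Parry-Sullivan \cite{PS}; cf.\ {\cite[Lemma 2.1]{Ma01}}]\label{ps}
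Two subshifts are flow equivalent if and only if they are joined by a finite chain of topological conjugacies, expansions and inverses of expansions.
\end{lem}

\noindent
{\bf Definition.}
Let $\hLam$ be a subshift over $C\sqcup D\sqcup E$, where $E$ may be empty, such that
\begin{equation}\label{cd}
y_i\in C\iff y_{i+1}\in D\qquad(y\in\hLam,\ i\in\Z).
\end{equation}
Cutting a point of $\hLam$ in front of each symbol that is not in $D$ divides it into blocks from $\Sigma=CD\cup E$. The bi-infinite sequences of blocks obtained in this way form a subshift $\Lambda$ over $\Sigma$. We call $\Lambda$ a \emph{contraction} of $\hLam$. We write $\approx$ for the equivalence relation generated by contractions.

\begin{lem}\label{generate}
If $\Lambda$ and $\Lambda'$ are flow equivalent, then $\Lambda\approx\Lambda'$.
\end{lem}
\begin{proof}
An expansion is undone by the contraction with $C=\{a'\}$ and $D=\{a\}$. By Lemma \ref{ps}, it remains to treat a conjugacy $\varphi:\Lambda\to\Lambda'$.

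For continuous maps $p_1,\dots,p_m$ from $\Lambda$ to finite sets, let $[p_1,\dots,p_m]$ be the subshift of all sequences $(p_1(\sigma^ix),\dots,p_m(\sigma^ix))_{i\in\Z}$ with $x\in\Lambda$. Permuting the entries, or adjoining an entry that is a function of the others, only renames the symbols.

Take continuous maps $p:\Lambda\to C$ and $q:\Lambda\to D$, where we may assume that the finite sets $C$ and $D$ are disjoint. The sequences
\[
\cdots\ p(x)\ q(x)\ p(\sigma x)\ q(\sigma x)\ p(\sigma^2x)\ \cdots\qquad(x\in\Lambda)
\]
and their shifts form a subshift. It satisfies \eqref{cd} both for $(C,D)$ and for $(D,C)$. The two contractions are $[p,q]$ and $[q,p\sigma]$, so $[p,q]\approx[p\sigma,q]$. Here $q$ may be a tuple. Hence any entry of $[p_1,\dots,p_m]$ may be composed with any power of $\sigma$ without changing the $\approx$-class.

Now let $p(x)=x_0$ and $q(x)=\varphi(x)_0$. By uniform continuity of $\varphi$, the map $q$ is a function of $p\sigma^{-n},\dots,p\sigma^n$ for some $n$. Thus
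\begin{align*}
\Lambda=[p,\dots,p]&\approx[p\sigma^{-n},\dots,p\sigma^n]\\
&=[p\sigma^{-n},\dots,p\sigma^n,q]\approx[p,\dots,p,q]=[p,q].
\end{align*}
Since $\varphi^{-1}$ is also uniformly continuous, we may exchange $p$ and $q$ to get $\Lambda'=[q]\approx[q,p]=[p,q]$.
\end{proof}

Let $\Lambda$ be a contraction of $\hLam$. We mark objects belonging to $\hLam$ with a hat. Let $\kappa$ be the injective map that spells out a word or a one-sided sequence over $CD\cup E$ in the alphabet of $\hLam$. A sequence in $\hX$ begins at a cut exactly when it lies in the clopen set
\[
Y=\{y\in\hX\mid y_1\notin D\}.
\]
Hence $\kappa:X\to Y$ is a continuous bijection of compact spaces, and so a homeomorphism.

\begin{prop}\label{sync}
Let $\Lambda$ be a contraction of $\hLam$. Then $\Lambda$ is $\lambda$-synchronizing if and only if $\hLam$ is.
\end{prop}
\begin{proof}
Let $w,w'$ range over the nonempty admissible words of $\Lambda$. The admissible words of $\hLam$ are exactly the subwords of the words $\kappa(w)$. So $\hLam$ is irreducible if $\Lambda$ is. Conversely, if $\kappa(w)z\kappa(w')$ is admissible, then $z$ begins and ends at cuts, so $z=\kappa(v)$ with $wvw'$ admissible. Hence $\Lambda$ is irreducible if $\hLam$ is.

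Any sequence that follows $\kappa(w)$ lies in $Y$, so $\widehat F(\kappa(w))=\kappa(F(w))$. Thus $w$ is thick if and only if $\kappa(w)$ is. By Lemma \ref{thick}(ii), all admissible words of $\Lambda$ are thick if and only if all those of $\hLam$ are. Now apply Lemma \ref{thick}(i).
\end{proof}

Lemma \ref{generate} and Proposition \ref{sync} prove the first of the two theorems.

\begin{thm}[{\cite[Theorem 4.4]{Ma}}]
A subshift that is flow equivalent to a $\lambda$-synchronizing subshift is itself $\lambda$-synchronizing.
\end{thm}

\section{K-groups, Bowen-Franks groups and the transfer operator}

We first recall the groups from \cite{KM} and \cite{Ma}. The vertices of the $\lambda$-synchronizing $\lambda$-graph system at level $l$ are the $l$-past equivalence classes of $S_l(\Lambda)$, which we identify with the elements of
\[
V_l=\{\Gamma_l^-(\mu)\mid\mu\in S_l(\Lambda)\}.
\]
Let $v=\Gamma_{l+1}^-(\nu)$ with $\nu\in S_{l+1}(\Lambda)$. The $\iota$-map sends $v$ to $\Gamma_l^-(\nu)$. For each $a\in\Gamma_1^-(\nu)$ there is one edge labeled $a$ that ends at $v$, and it starts at $\Gamma_l^-(a\nu)$. By \eqref{past} and \eqref{prefix}, this is an element of $V_l$ that depends only on $a$ and $v$.

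Let $I_l$ and $A_l$ be the $V_l\times V_{l+1}$ matrices that record the $\iota$-map and the numbers of edges. Their transposes act on $g\in\Z^{V_l}$ by
\begin{equation}\label{matrices}
(\tr I_l\,g)(v)=g(\Gamma_l^-(\nu)),\qquad
(\tr A_l\,g)(v)=\sum_{a\in\Gamma_1^-(\nu)}g(\Gamma_l^-(a\nu)).
\end{equation}
The $\lambda$-synchronizing K-groups are
\[
K_0^\lambda(\Lambda)=\varinjlim\Coker(\tr I_l-\tr A_l),\qquad
K_1^\lambda(\Lambda)=\varinjlim\Ker(\tr I_l-\tr A_l),
\]
with connecting maps induced by the matrices $\tr I_l$. The $\lambda$-synchronizing Bowen-Franks groups are
\[
BF^0_\lambda(\Lambda)=\Coker(1-A),\qquad BF^1_\lambda(\Lambda)=\Ker(1-A),
\]
where $A$ is the endomorphism $(h_l)_l\mapsto(A_lh_{l+1})_l$ of $\varprojlim(\Z^{V_l},I_l)$.

\medskip
\noindent
{\bf Definition.}
A function $f:X\to\Z$ has \emph{level $l$} if $f(x)$ depends only on $\Gamma_l^-(x)$. It then also has level $l+1$. Let $G$ be the group of all functions that have some level, modulo those that vanish on a dense open subset of $X$. The \emph{transfer operator} is
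\[
(Lf)(x)=\sum_{a\in\Sigma,\ ax\in X}f(ax).
\]
For an endomorphism $T$ of $G$, we write $T^*$ for the dual endomorphism of $\Hom(G,\Z)$.

\begin{lem}\label{model}
The operator $L$ induces an endomorphism of $G$, and
\begin{align*}
K_0^\lambda(\Lambda)&\cong\Coker(1-L),& K_1^\lambda(\Lambda)&\cong\Ker(1-L),\\
BF^0_\lambda(\Lambda)&\cong\Coker(1-L^*),& BF^1_\lambda(\Lambda)&\cong\Ker(1-L^*).
\end{align*}
\end{lem}
\begin{proof}
The functions of level $l$ are those of the form $f=g\circ\Gamma_l^-$, where $g$ is an integer valued function on the subsets of $B_l(\Lambda)$. By Lemma \ref{dense}, $\Gamma_l^-$ takes each value in $V_l$ on a nonempty open set, and takes only such values on a dense open set. So $f$ is zero in $G$ if and only if $g$ vanishes on $V_l$. Thus $f\mapsto g|_{V_l}$ identifies the classes of level $l$ in $G$ with $\Z^{V_l}$.

By \eqref{past}, $Lf$ has level $l+1$. Let $\nu\in S_{l+1}(\Lambda)$, $v=\Gamma_{l+1}^-(\nu)$ and $x\in U_\nu$. Lemma \ref{dense}(i), applied to $\nu$ and to the admissible words $a\nu$, together with \eqref{matrices} gives
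\[
f(x)=(\tr I_l\,g)(v),\qquad (Lf)(x)=(\tr A_l\,g)(v).
\]
The first equality shows that $G=\varinjlim(\Z^{V_l},\tr I_l)$. The second shows that $L$ is well defined on $G$ and is induced by the matrices $\tr A_l$. Inductive limits commute with kernels and cokernels, which gives the K-groups. Finally, $\Hom(G,\Z)=\varprojlim(\Z^{V_l},I_l)$, and under this identification $L^*=A$.
\end{proof}

\begin{lem}\label{schur}
Let $\Lambda$ be a contraction of $\hLam$. Then there are an isomorphism $\widehat G\cong G\oplus N$, for some abelian group $N$, and homomorphisms $Q:N\to G$ and $R:G\to N$ such that
\begin{equation}\label{factor}
1-\hL=
\begin{bmatrix}1&-Q\\0&1\end{bmatrix}
\begin{bmatrix}1-L&0\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\-R&1\end{bmatrix}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{cd}, a point of $\hX$ lies in $Y$ if and only if no symbol of $C$ can precede it. So the indicator function of $Y$ has level $1$. Hence $\widehat G=M\oplus N$, where $M$ and $N$ consist of the classes of functions supported in $Y$ and in $\hX\setminus Y$ respectively.

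Let $x\in X$. Each block has length one or two, so:
\begin{itemize}
\item $\widehat\Gamma_l^-(\kappa(x))$ consists of the suffixes of length $l$ of the words $\kappa(w)$ with $w\in\Gamma_l^-(x)$;
\item $\Gamma_l^-(x)$ consists of the words $w$ of length $l$ such that $\kappa(w)$ is a suffix of a word in $\widehat\Gamma_{2l}^-(\kappa(x))$.
\end{itemize}
Thus a function $f$ supported in $Y$ has some level if and only if $f\circ\kappa$ does. Since $\kappa$ is a homeomorphism onto the clopen set $Y$, the function $f$ vanishes on a dense open set if and only if $f\circ\kappa$ does. So $f\mapsto f\circ\kappa$ identifies $M$ with $G$.

Two symbols of $D$ are never adjacent, so $\hL N\subset M$. We may therefore write
\[
\hL=\begin{bmatrix}P&Q\\R&0\end{bmatrix}\quad\text{on }M\oplus N.
\]
Let $f$ represent an element of $M$ and be supported in $Y$, and let $y=\kappa(x)$. Only symbols of $D\cup E$ can precede $y$, and only symbols of $C$ can precede a symbol of $D$. Omitting terms whose argument is not in $\hX$, we get
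\[
(Pf)(y)+(QRf)(y)=\sum_{e\in E}f(ey)+\sum_{d\in D}\sum_{c\in C}f(cdy)
=\sum_{a\in\Sigma,\ ax\in X}f(\kappa(ax)).
\]
That is, $P+QR=L$. Multiplying out the right side of \eqref{factor} now gives $1-\hL$.
\end{proof}

The second theorem follows.

\begin{thm}[{\cite[Theorem 5.16]{Ma}}]\label{main}
If $\Lambda$ and $\Lambda'$ are flow equivalent $\lambda$-synchronizing subshifts, then
\[
K_i^\lambda(\Lambda)\cong K_i^\lambda(\Lambda')\quad\text{and}\quad
BF^i_\lambda(\Lambda)\cong BF^i_\lambda(\Lambda')\qquad(i=0,1).
\]
\end{thm}
\begin{proof}
By Lemma \ref{generate} and Proposition \ref{sync}, it suffices to compare $\hLam$ with a contraction $\Lambda$. The outer factors in \eqref{factor} are automorphisms, so $1-\hL$ and $1-L$ have isomorphic kernels and isomorphic cokernels. Applying $\Hom(\,\cdot\,,\Z)$ to \eqref{factor} writes $1-\hL^*$ as $(1-L^*)\oplus1$ composed on both sides with automorphisms. So the same holds for $1-\hL^*$ and $1-L^*$. Lemma \ref{model} completes the proof.
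\end{proof}

\noindent
{\bf Remark.}
(1) The definitions of the four groups, and Lemmas \ref{model} and \ref{schur}, use neither irreducibility nor $\lambda$-synchronization. With these definitions, Theorem \ref{main} therefore holds for all subshifts.

(2) If one does not divide by the functions that vanish on a dense open set, then $V_l$ is replaced by $\{\Gamma_l^-(x)\mid x\in X\}$, the vertex set of the canonical $\lambda$-graph system of \cite{Ma99}. The same argument then gives the flow invariance of the groups of that system, which is the theorem of \cite{Ma01}.

\section{Examples}

{\bf 1. Edge shifts.}
Let $\Lambda$ be the edge shift of an irreducible graph with $n$ vertices and adjacency matrix $B$. For $l\ge1$, the set $\Gamma_l^-(x)$ and the initial vertex of the path $x$ determine each other. The paths with a given initial vertex form a nonempty open set. So $G=\Z^n$ and $L=\tr B$, and $BF^0_\lambda(\Lambda)=\Z^n/(1-B)\Z^n$ is the classical group of \cite{BF}.

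\medskip

{\bf 2. The even shift.}
This example shows the effect of discarding nowhere dense sets. Let $\Lambda\subset\{0,1\}^\Z$ be defined by forbidding the words $10^{2n+1}1$, $n\ge0$. For $l\ge2$, the map $\Gamma_l^-$ has three fibers: the sequences that begin with $0^n1$ for an even $n$, those that do so for an odd $n$, and the point $0^\infty$. Their indicator functions $\chi_0,\chi_1,\delta$ satisfy
\[
L\chi_0=\chi_0+\chi_1+\delta,\qquad L\chi_1=\chi_0,\qquad L\delta=\delta.
\]
On their span, $1-L$ has kernel and cokernel $\Z$. These are the K-groups of the canonical $\lambda$-graph system. The first two fibers are open and the third is nowhere dense, so $\delta=0$ in $G$ and $G=\Z\chi_0\oplus\Z\chi_1$. There $1-L$ has determinant $-1$, so all four $\lambda$-synchronizing groups vanish.

\end{document}
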